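\documentclass[floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cF{{\mathcal F}}
\def\bxi{\bar{\xi}}
\def\wave{\partial^2}

\title{Hadron Mass Effects in Fragmentation: Complete Leading Twist Corrections
for $e^+e^-$, $pp$ and $ep$ Reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the treatment of the produced hadron's mass $m$ in the AKK extraction of
fragmentation functions, and in later work, by one that involves no choice of frame or
momentum fraction. We show that exactly one correction to the single parton factorization
formula is process independent and Lorentz covariant, and we obtain it to all orders in
$m^2$ for hard parts of any order in $\alpha_s$. For $e^+e^-$ reactions all three structure
functions are found in closed form. The spectrum differs from the AKK one by the factor
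$2|{\mathbf p}|/(E+|{\mathbf p}|)$, a $16\%$ reduction for protons of momentum 1 GeV. For
$pp(\bar p)$ reactions the correction is given at fixed rapidity, and we prove that any
falling rapidity integrated spectrum equals the massless one at $(p_T+m_T)/2$ to within
$0.23\%$ for all particles and transverse momenta of the AKK fits. For $ep$ reactions with
the target mass neglected, the correction to the $z_h$ distribution vanishes to all orders.
Isotropic decays of heavier particles change the fragmentation functions but not the mass to
be used in these formulae, and in $e^+e^-$ reactions no other prescription has this property.
Genuine higher twist is not calculated, and no new fit is performed.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Fragmentation functions (FFs) $D_i^h(z,M_f^2)$ convert the calculable production rate of a
parton $i$ into that of an identified hadron $h$. Global fits of FFs have reached
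next-to-next-to-leading order \cite{NPC}, and the coefficient functions for $e^+e^-$ reactions
are known to one order more \cite{N3LO}. Reference \cite{review} is a recent review.
The factorization formula on which this work rests treats $h$ as massless. Its mass $m$ gives
corrections of relative size $m^2/|{\mathbf p}|^2$, where ${\mathbf p}$ is the hadron's momentum,
and these are large for much of the kaon and baryon data.

Albino, Kniehl and Kramer (AKK) \cite{AKK} included such corrections in every observable of a
global fit, by extending the light cone rescaling of Ref.\ \cite{AKKO}. They also left $m$ free
in the description of the $e^+e^-$ data. The fitted proton and $\Lambda$ masses exceeded the true
ones by about $1\%$, which was taken to mean that baryons come almost entirely from direct
fragmentation. The fitted pion mass was $11\%$ too large, which was attributed to $\rho$ decays.

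The rescaling has since been combined with threshold resummation \cite{AAR} and used in
further fits \cite{MSM}. Related prescriptions exist for $ep$ reactions \cite{AHM,Guerrero} and
for $pp$ reactions \cite{HP}. Each requires a choice, such as the frame in which parton and
hadron are parallel, the definition of the momentum fraction or the virtuality of the parton.
Different choices disagree already at $O(m^2)$, which is the order of the effect being calculated.
In the collinear expansion of Ref.\ \cite{Zhao}, the $e^+e^-$ cross section is obtained at tree level
through twist 4, in terms of a phase space factor and further unknown FFs.

In deeply inelastic scattering, such choices are avoided by using operators of definite spin
\cite{Nachtmann,GP}. Fragmentation has no local operator expansion, but two developments
come close, and we build on both. Balitsky and Braun defined the leading twist part of a nonlocal
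operator by a Laplace equation in position space \cite{BB89}, and used nonlocal operators to
calculate the $1/s$ correction in $e^+e^-$ reactions \cite{BB91}. More recently, Chang, Chen,
Simmons-Duffin and Zhu \cite{CCSZ} argued that hadronization preserves Lorentz spin, and
gave the moments of a massive particle's spectrum that have definite Lorentz spin. Homrich,
Simmons-Duffin and Zhou \cite{HSZ} have studied this matching for the number density of massive
particles in a conformal theory deformed to a gapped one.

In this paper we derive the complete mass correction, directly in terms of the massless cross
section, for any single hadron inclusive reaction. We prove that it is unique, and we work it out
for the three types of reaction used in global fits. We then prove that it is preserved by
isotropic decays and, in $e^+e^-$ reactions, that it is characterized by this property. The
principle of Lorentz spin conservation is not ours. Our Mellin space formulae for $e^+e^-$
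reactions are standard eigenfunctions of the Laplacian on the mass shell, and may overlap with
Ref.\ \cite{HSZ} and, at first order in $m^2$, with Ref.\ \cite{BB91}. We have not made a term by term
comparison with either. To our knowledge, the general solution for the cross section, the results
for $pp(\bar p)$ and $ep$ reactions and the characterization by decays are new.

Our improvement concerns the theoretical input of Ref.\ \cite{AKK} and the conclusions drawn
there from the fitted masses. We do not refit the data. As in deeply inelastic scattering, genuine
higher twist terms remain after the mass correction has been made, and they are suppressed by the
same power of the hard scale.

Section \ref{input} fixes the massless input and the kinematics. The derivations are in Section
\ref{theory}, their consequences for fits in Section \ref{results}, and a summary in Section
\ref{conc}. Appendix \ref{model} checks the $e^+e^-$ result in an exactly solvable model.

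\section{Treatment of the massless input}
\label{input}

Consider a reaction with total incoming momentum $q$, $q^2=s$, in which a hadron of momentum
$p=(E,{\mathbf p})$ is observed and its spin is summed over. We write $\sigma(p)$ for the invariant
cross section $E\,d^3\sigma/d{\mathbf p}^3$. For $m=0$, factorization gives
\be
\sigma_0=\sum_i D_i^h\star\widehat\sigma_i,\qquad
(D\star f)(p)=\int_0^1\frac{dz}{z^2}\,D(z)\,f\left(\frac{p}{z}\right).
\label{massless}
\ee
The hard parts $\widehat\sigma_i$ are functions on the forward light cone, and include the parton
distributions of any initial hadrons. Their order in $\alpha_s$ is irrelevant to what follows. We use
only the fact that they vanish at large energy. They will be treated as smooth. Where they are not,
the derivatives in Eq.\ (\ref{series}) below are those of distributions.

In the centre-of-mass (c.m.) frame we define
\be
\xi=\frac{E+|{\mathbf p}|}{\sqrt s},\qquad
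\bxi=\frac{E-|{\mathbf p}|}{\sqrt s}=\frac{m^2}{s\xi},\qquad
\rho=\frac{\bxi}{\xi},
\ee
so that $x_E=2E/\sqrt s=\xi+\bxi$ and $x_p=2|{\mathbf p}|/\sqrt s=\xi-\bxi$. At fixed $m$,
$dx_E/d\xi=1-\rho$ and $dx_p/d\xi=1+\rho$. If $F(x)$ is the massless result for $d\sigma/dx$ in an
$e^+e^-$ reaction, the prescription of Refs.\ \cite{AKK,AKKO} is $d\sigma/d\xi=F(\xi)$, or
\be
\frac{d\sigma}{dx_E}\bigg|_{\rm AKK}=\frac{F(\xi)}{1-\rho},\qquad
\frac{d\sigma}{dx_p}\bigg|_{\rm AKK}=\frac{F(\xi)}{1+\rho}.
\label{akk}
\ee

\section{Theoretical formalism for the mass corrections}
\label{theory}

\subsection{Consequences of universality}
\label{univ}

A mass prescription replaces Eq.\ (\ref{massless}) by $\sigma=\sum_i T_i\widehat\sigma_i$, where the
$T_i$ are linear maps. We let $m^2=p^2$ vary with the FFs held fixed, so that $\sigma$ is a function
of all four components of $p$. We make three requirements.
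\begin{enumerate}
\item Each $T_i$ is the same for all reactions, i.e.\ it acts on any function on the light cone that
vanishes at large energy. It refers to no frame and to no scale other than $m$, so it commutes with
the generators $L_{\mu\nu}=p_\mu\partial_\nu-p_\nu\partial_\mu$ and $\Theta=p\cdot\partial$,
where $\partial_\mu=\partial/\partial p^\mu$.
\item $T_i\widehat\sigma_i$ has an expansion in powers of $m^2$ which starts with
$D_i^h\star\widehat\sigma_i$.
\item Every term of this expansion vanishes at sufficiently large energy.
\end{enumerate}
The first requirement extends the universality of the FFs to their mass corrections, and the third
is a weak form of energy conservation. Equation (\ref{akk}) does not meet the first, because its
light cone axis is defined with the help of $q$. We now show that these requirements fix $\sigma$
to all orders in $m^2$.

The quadratic Casimir operator of the Lorentz group is
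\be
C=\frac{1}{2}L_{\mu\nu}L^{\mu\nu}=p^2\,\wave-\Theta(\Theta+2).
\label{casimir}
\ee
Both $L_{\mu\nu}$ and $\Theta$ are tangent to the light cone, where Eq.\ (\ref{casimir}) becomes
$C+\Theta(\Theta+2)=0$. By the first requirement,
\be
p^2\,\wave\,T_i\widehat\sigma_i=\left[C+\Theta(\Theta+2)\right]T_i\widehat\sigma_i
=T_i\left[C+\Theta(\Theta+2)\right]\widehat\sigma_i=0 .
\ee
Hence the cross section obeys the wave equation in the hadron's momentum, with the massless cross
section as its boundary value:
\be
\wave\sigma=0,\qquad \sigma\big|_{p^2=0}=\sigma_0 .
\label{waveeq}
\ee

To solve Eq.\ (\ref{waveeq}), choose any light cone coordinates and take $p^+$, ${\mathbf p}_\perp$
and $m^2$ as the independent variables. With
$\Theta_0=p^+\partial/\partial p^+ +{\mathbf p}_\perp\cdot\nabla_\perp$, the chain rule gives
\be
\wave=4\left(\Theta_0+2+m^2\frac{\partial}{\partial m^2}\right)\frac{\partial}{\partial m^2}
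-\nabla_\perp^2 .
\ee
The coefficients in $\sigma=\sum_n m^{2n}\sigma_n$ therefore satisfy
\be
4n\,(\Theta_0+n+1)\,\sigma_n=\nabla_\perp^2\sigma_{n-1},\qquad n\geq 1.
\label{recursion}
\ee
For given $\sigma_{n-1}$, two solutions differ by a homogeneous function of degree $-n-1$. By the
third requirement this function vanishes far along every ray, so it is zero. Thus there is at most
one solution. It is
\be
\sigma(p)=\sum_{n=0}^\infty\frac{1}{n!}\left(-\frac{m^2\nabla_\perp^2}{4}\right)^n I_n,\qquad
I_0=\sigma_0,\qquad
I_n=\int_0^1\frac{du}{u}\,\frac{(1-u)^{n-1}}{(n-1)!}\,
\sigma_0\left(\frac{p^+}{u},\frac{{\mathbf p}_\perp}{u}\right).
\label{series}
\ee
To check this, note that $\Theta_0$ acts on $\sigma_0(p^+/u,{\mathbf p}_\perp/u)$ as
$-u\,\partial/\partial u$, and that this function vanishes at small $u$. Integration by parts then gives
$(\Theta_0-n+1)I_n=-I_{n-1}$. Together with
$\Theta_0\nabla_\perp^{2n}=\nabla_\perp^{2n}(\Theta_0-2n)$, this is Eq.\ (\ref{recursion}).

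Conversely, Eq.\ (\ref{series}) meets all three requirements. Lorentz transformations and dilatations
map solutions of the wave equation to solutions and preserve the third requirement. By uniqueness they
commute with the map $\sigma_0\mapsto\sigma$, and the result does not depend on the coordinates
chosen. For the same reason this map commutes with every convolution $D\star{}$. It may therefore be
applied either to the hard parts or to the final massless cross section, and the FFs keep their usual
evolution and scheme dependence.

We call Eq.\ (\ref{series}) the leading twist cross section for the following reason. In a nonlocal
operator expansion, the leading twist part $\Phi$ of a parton correlator at separation $x$, with its
indices contracted with $x$, is the extension from $x^2=0$ which obeys $\partial_x^2\Phi=0$
\cite{BB89}. It is a function of $\nu=p\cdot x$ and $w=p^2x^2$, and for any such function
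\be
\frac{\partial_x^2\Phi}{p^2}
=\left[\partial_\nu^2+4(\nu\partial_\nu+w\partial_w+2)\partial_w\right]\Phi
=\frac{\partial_p^2\Phi}{x^2}.
\ee
So $\Phi$ obeys the wave equation in $p$, and so does its integral against any hard part, since the
latter does not depend on $p$. For an incoming hadron, the same equation expresses the tracelessness
of the twist 2 matrix elements used in Refs.\ \cite{Nachtmann,GP}.

\subsection{Summation of the series}
\label{sum}

Suppose that the reaction is azimuthally symmetric about the beam, and let $t$ be the cosine of the
hadron's c.m.\ polar angle. We write
\be
\cF=\frac{d^2\sigma}{dx_E\,dt}=\pi\sqrt s\,|{\mathbf p}|\,\sigma(p),
\ee
and $F(x,t)$ for the same quantity at $m=0$, which vanishes for $x\geq1$. In polar coordinates,
Eq.\ (\ref{waveeq}) reads
\be
\frac{\partial^2\cF}{\partial\xi\,\partial\bxi}=\frac{1}{x_p^2}\,\partial_t(1-t^2)\partial_t\,\cF,
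\qquad \cF\big|_{\bxi=0}=F(\xi,t).
\label{polar}
\ee
We solve it by Riemann's method \cite{CH}. Define
\be
c=1+\frac{2\bxi\,(z-\xi)}{x_p\,z},\qquad
\langle g\rangle_{c,t}=\int_0^\pi\frac{d\phi}{\pi}\,
g\left(ct+i\sqrt{(c^2-1)(1-t^2)}\,\cos\phi\right).
\label{cdef}
\ee
For $\xi\leq z\leq1$ one has $1\leq c\leq E/|{\mathbf p}|$. Assume that $F(z,t)$ is smooth in $z$ and
analytic in $t$ in a simply connected domain containing the arguments that occur in
Eq.\ (\ref{cdef}). Then, for $x_p>0$, the solution is
\be
\cF=-\int_\xi^1 dz\,\big\langle\partial_zF(z,\cdot)\big\rangle_{c,t}
=F(\xi,t)+\frac{2m^2}{s\,x_p}\int_\xi^1\frac{dz}{z^2}\,
\partial_c\big\langle F(z,\cdot)\big\rangle_{c,t}.
\label{closed}
\ee
The two forms are related by integration by parts, since $c=1$ at $z=\xi$ and
$\partial c/\partial z=2m^2/(sx_pz^2)$.

The proof has two steps. Firstly, the product formula for Legendre polynomials states that
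$\langle P_\ell\rangle_{c,t}=P_\ell(c)P_\ell(t)$. Hence
\be
\partial_c(1-c^2)\partial_c\langle g\rangle_{c,t}=\partial_t(1-t^2)\partial_t\langle g\rangle_{c,t}
\label{darboux}
\ee
for every polynomial $g$. The average is even in the square root, and so is analytic in $c$ and $t$.
By Runge's theorem, a function analytic in a simply connected domain is a locally uniform limit of
polynomials, so Eq.\ (\ref{darboux}) holds for such functions too. Secondly, differentiation of $c$ at
fixed $z$ gives
\be
\frac{\partial c}{\partial\xi}=-\frac{2\bxi(z-\bxi)}{z\,x_p^2},\qquad
\frac{\partial c}{\partial\bxi}=\frac{2\xi(z-\xi)}{z\,x_p^2},\qquad
\frac{\partial c}{\partial\xi}\frac{\partial c}{\partial\bxi}=\frac{1-c^2}{x_p^2},\qquad
\frac{\partial^2c}{\partial\xi\,\partial\bxi}=-\frac{2c}{x_p^2}.
\ee
On functions of $c$, therefore,
$\partial_\xi\partial_{\bxi}=x_p^{-2}\partial_c(1-c^2)\partial_c$. By Eq.\ (\ref{darboux}), the
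integrand in the first form of Eq.\ (\ref{closed}) solves the differential equation in
Eq.\ (\ref{polar}). The lower limit of integration gives no extra term, because
$\partial c/\partial\bxi$ vanishes at $z=\xi$. Finally, $c=1$ when $\bxi=0$, which gives the boundary
value, and $\cF$ vanishes for $\xi\geq1$. By the uniqueness shown in subsection \ref{univ}, the
expansion of Eq.\ (\ref{closed}) in $m^2$ is Eq.\ (\ref{series}).

\subsection{Application to the individual reactions}

\subsubsection{$e^+e^-$ reactions}

For annihilation through one electroweak boson, to all orders in $\alpha_s$,
\be
\begin{split}
F(x,t)&=\frac38(1+t^2)F_T+\frac34(1-t^2)F_L+\frac34\,t\,F_A\\
&=\frac12(F_T+F_L)+\frac34F_A\,P_1(t)+\frac14(F_T-2F_L)\,P_2(t).
\end{split}
\ee
This is a polynomial in $t$, so the analyticity assumption holds. We define $\cF_{T,L,A}$ from $\cF$
in the same way, and put $F=F_T+F_L$. Using $P_0'=0$, $P_1'=1$ and $P_2'(c)=3c$ in
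Eq.\ (\ref{closed}), we obtain
\be
\frac{d\sigma}{dx_E}=\cF_T+\cF_L=F(\xi),\qquad
\frac{d\sigma}{dx_p}=\frac{1-\rho}{1+\rho}\,F(\xi),
\label{eetotal}
\ee
and
\be
\begin{split}
\cF_L&=F_L(\xi)-\frac{2m^2}{s\,x_p}\int_\xi^1\frac{dz}{z^2}
\left[1+\frac{2m^2}{s\,x_p}\left(\frac1\xi-\frac1z\right)\right]\left[F_T(z)-2F_L(z)\right],\\
\cF_A&=F_A(\xi)+\frac{2m^2}{s\,x_p}\int_\xi^1\frac{dz}{z^2}\,F_A(z).
\end{split}
\label{eeLA}
\ee
At fixed $\xi$, the expansions of these expressions in $m^2$ converge for all $\rho<1$. They vanish
for $\xi\geq1$, and $\xi=1$ is the exact kinematic limit $(q-p)^2=0$.

These results are easily added to a Mellin space calculation. For a contour with ${\rm Re}\,N>-1$,
the factor $x^{-N}$ in the inverse transform is replaced by $\xi^{-N}$ multiplied by
\be
1,\qquad 1+\frac{2r}{N+1},\qquad 1+\frac{6r}{N+1}+\frac{12r^2}{(N+1)(N+2)},\qquad
r=\frac{\rho}{1-\rho},
\label{eemellin}
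\ee
for $F_T+F_L$, $F_A$ and $F_T-2F_L$ respectively. The coefficients 6 and 12 are those of the
spacelike formula for $F_2$ \cite{GP}.

\subsubsection{Hadron-hadron reactions}

Equation (\ref{series}) applies here as it stands, and so does Eq.\ (\ref{closed}) whenever the
massless cross section has the analyticity assumed there. It is useful to have the result also in
terms of the transverse momentum $p_T$ and rapidity $y$. With $m_T^2=p_T^2+m^2$ and
$\vartheta=p_T\,\partial/\partial p_T$, the wave operator in the variables $(p_T,y,m^2)$ is
\be
\wave=4\left(\vartheta+2+m^2\frac{\partial}{\partial m^2}\right)\frac{\partial}{\partial m^2}
-\frac{\vartheta^2}{p_T^2}-\frac{\partial_y^2}{m_T^2}.
\label{ppwave}
\ee
The coefficient $f$ of $m^2$ in $\sigma$ thus obeys
$4\vartheta(p_T^2f)=(\vartheta^2+\partial_y^2)\sigma_0$. Integrating down from large $p_T$, where $f$
vanishes, we find
\be
\sigma(p_T,y)=\sigma_0(\kappa,y)
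-\frac{m^2}{4p_T^2}\int_{p_T}^\infty\frac{dk_T}{k_T}\,\partial_y^2\sigma_0(k_T,y)+O(m^4),
\qquad \kappa=\frac{p_T+m_T}{2},
\label{ppfirst}
\ee
where $\kappa=p_T+m^2/(4p_T)+O(m^4)$ has been used to absorb the term $\vartheta\sigma_0$.

For the rapidity integrated spectrum $\Sigma(p_T)=\int dy\,\sigma$, all orders can be summed without
any analyticity assumption. Each order in $m^2$ has bounded support in $y$, so the last term of
Eq.\ (\ref{ppwave}) integrates to zero. Write the massless spectrum $\Sigma_0$ as an inverse Mellin
transform, i.e.\ as a superposition of powers $p_T^{-N}$ with ${\rm Re}\,N>0$. (It may be cut off
smoothly at small $p_T$ for this purpose, since the result will involve only arguments above
$\kappa$.) For one such power the solution is $\sum_n a_n m^{2n}p_T^{-N-2n}$, where $a_0=1$ and
\be
a_{n+1}=-\frac{(N/2+n)^2}{(n+1)(N+n)}\,a_n .
\ee
The $a_n$ have no poles to the right of the contour, as the third requirement demands. The sum is
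\be
p_T^{-N}\,{}_2F_1\left(\frac N2,\frac N2;N;-\frac{m^2}{p_T^2}\right)
=\kappa^{-N}\,{}_2F_1\left(\frac12,\frac N2;\frac{N+1}{2};\rho_T^2\right),\qquad
\rho_T=\frac{m_T-p_T}{m_T+p_T},
\label{ppmellin}
\ee
by the quadratic transformation of ${}_2F_1(a,b;2b;z)$ \cite{AS}. The coefficient of
$\kappa^{-N}\rho_T^{2k}$ on the right hand side is $(1/2)_k/k!$, where $(a)_k$ is the rising factorial,
multiplied by
\be
\prod_{j=0}^{k-1}\frac{N+2j}{N+2j+1}=1-\sum_{j=0}^{k-1}\frac{w_{kj}}{N+2j+1}.
\label{partial}
\ee
This product has modulus at most one on the contour, so the series may be inverted term by term.

The constants $w_{kj}$ defined by Eq.\ (\ref{partial}) are positive, because the residue of the product
at $N=-2j-1$ has $j+1$ negative factors in its numerator and $j$ in its denominator. Setting $N=0$
shows that $\sum_j w_{kj}/(2j+1)=1$ for $k\geq1$. Hence $W_k(u)=\sum_j w_{kj}u^{2j}$ is a probability
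density on $0<u<1$, and
\be
\Sigma(p_T)=\Sigma_0(\kappa)+\sum_{k=1}^\infty\frac{(1/2)_k}{k!}\,\rho_T^{2k}
\int_0^1du\,W_k(u)\left[\Sigma_0(\kappa)-\Sigma_0\left(\frac{\kappa}{u}\right)\right].
\label{ppexact}
\ee
If $\Sigma_0$ is non-negative and non-increasing above $\kappa$, the square bracket lies between 0 and
$\Sigma_0(\kappa)$. Summing the binomial series, we conclude that for every such spectrum
\be
\Sigma_0(\kappa)\ \leq\ \Sigma(p_T)\ \leq\ \frac{\Sigma_0(\kappa)}{\sqrt{1-\rho_T^2}} .
\label{ppbound}
\ee

\subsubsection{$ep$ reactions}

Let $P$ be the momentum of the target, whose mass we neglect, and $q_\gamma$ that of the exchanged
boson, with $Q^2=-q_\gamma^2$. The scattered lepton's momentum is held fixed. The quantity used in fits
is the distribution in $z_h=P\cdot p/P\cdot q_\gamma$, integrated over the hadron's transverse momentum.
Since Eq.\ (\ref{series}) holds in any light cone coordinates, we may take $p^+\propto P\cdot p$. Then
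\be
\frac{d\sigma}{dz_h}=\frac{1}{z_h}\int d^2{\mathbf p}_\perp\,\sigma(p).
\ee
Every term of Eq.\ (\ref{series}) with $n\geq1$ is a total derivative in ${\mathbf p}_\perp$. The $I_n$
have bounded support in ${\mathbf p}_\perp$, because $\sigma_0$ has and $u\leq1$. Therefore, for $z_h>0$,
\be
\frac{d\sigma}{dz_h}=\frac{d\sigma}{dz_h}\bigg|_{m=0}
\label{ep}
\ee
to every order in $m^2$ and $\alpha_s$. In particular, the rescaling of the struck quark's momentum
fraction by $1+m^2/(z_hQ^2)$ in Refs.\ \cite{AHM,Guerrero} is not part of the leading twist correction.
It amounts to a model for a higher twist term.

\subsection{Contributions from decays of heavier particles}
\label{decays}

A measured sample contains decay products as well as directly produced hadrons. A prescription that
uses only the mass $m$ is therefore consistent only if it is preserved by decays. Let a particle $H$ of
mass $M$ decay isotropically in its rest frame, giving $h$ an energy $E_*$ and a momentum $p_*$ there.
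Decays to more than two particles follow by averaging over $E_*$. In the massless calculation, the decay
convolutes the FFs of $H$ with
\be
K(z)=\frac{M}{2p_*}\,\theta(z-z_-)\,\theta(z_+-z),\qquad z_\pm=\frac{E_*\pm p_*}{M}.
\ee
Suppose that the spectrum of $H$ is the value at $P^2=M^2$ of a solution $\sigma^H(P)$ of
Eq.\ (\ref{waveeq}). With exact kinematics, the spectrum of the decay product is
\be
\sigma^{H\to h}(p)=\frac{M}{4\pi p_*}\int\frac{d^3{\mathbf P}}{P^0}\,
\delta(P\cdot p-ME_*)\,\sigma^H(P).
\label{feed}
\ee
We claim that
\be
\sigma^{H\to h}(p)=(K\star\sigma^H)(p)\qquad\text{at }p^2=m^2.
\label{closure}
\ee
The right hand side solves the wave equation with boundary value $K\star\sigma_0^H$. Thus
Eq.\ (\ref{closure}) says that the decay products obey our formulae with their own mass $m$, and that
$M$ enters only through the FFs.

To prove the claim, we go to the rest frame of $h$. Let $S(\tau,R)$ be the mean of $\sigma^H$ over the
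sphere $P^0=\tau$, $|{\mathbf P}|=R$. Since $d^3{\mathbf P}/P^0=|{\mathbf P}|\,dP^0d\Omega$,
Eq.\ (\ref{feed}) becomes
\be
\sigma^{H\to h}(p)=\frac{M^2}{m^2}\,S(\tau_0,R_0),\qquad
\tau_0=\frac{ME_*}{m},\qquad R_0=\frac{Mp_*}{m}.
\ee
The function $RS$ obeys $(\partial_\tau^2-\partial_R^2)(RS)=0$. At $R=0$ it vanishes and its $R$
derivative is $\sigma^H(\tau,{\mathbf 0})$. D'Alembert's formula then gives
\be
S(\tau_0,R_0)=\frac{1}{2R_0}\int_{\tau_0-R_0}^{\tau_0+R_0}d\tau\,\sigma^H(\tau,{\mathbf 0}),
\label{mean}
\ee
which is a case of \'Asgeirsson's mean value theorem \cite{CH}. We substitute $\tau=m/z$, so that
$(\tau,{\mathbf 0})=p/z$. Since $z_+z_-=m^2/M^2$, the limits become $z_\pm$, and Eq.\ (\ref{closure})
follows.

The proof uses the wave equation only in the double cone $|P^0-\tau_0|+|{\mathbf P}|\leq R_0$. Every
momentum in this region has a Lorentz factor of at most $E_*/m$ relative to $p$. In $e^+e^-$ reactions,
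the solution (\ref{closed}) is regular except at $P\propto q$, whose Lorentz factor relative to $p$ is
$E/m$. Equation (\ref{closure}) is therefore exact there whenever the c.m.\ energy of $h$ satisfies
\be
E>E_* .
\ee
By continuity it also holds for $m=0$.

In any other reaction with smooth $\sigma_0^H$, Eq.\ (\ref{closure}) holds to all orders in the masses.
Let $M\to0$ with $m/M$, $E_*/M$, $p^+$ and ${\mathbf p}_\perp$ fixed. The double cone shrinks onto a
bounded segment of a light ray, and in it $P^2=O(M^2)$. If Eq.\ (\ref{series}) is truncated after the
$n$th term, then $\wave\sigma^H=O(M^{2n})$ there. This source changes Eq.\ (\ref{mean}) by
$O(R_0^2M^{2n})=O(M^{2n+2})$.

For $e^+e^-$ reactions there is a converse, which assumes none of the requirements of subsection
\ref{univ}. Consider any prescription that makes no correction for massless particles and is preserved
by isotropic decays. Let $H$ decay to two massless particles, and let $\cF_\ell(\xi)$ and $G_\ell(x)$ be
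the coefficients of $P_\ell(t)$ in the spectra of $H$ and of one decay product. The delta function in
Eq.\ (\ref{feed}) sets the cosine of the angle between their momenta equal to $c$ of Eq.\ (\ref{cdef}),
evaluated at $z=x$ and with the mass $M$. For $x>M/\sqrt s$, the product formula gives
\be
G_\ell(x)=\int_x^1\frac{d\xi}{\xi}\,P_\ell\left(c|_{z=x}\right)\cF_\ell(\xi).
\label{volterra}
\ee
By assumption, the left hand side is the massless result $\int_x^1d\xi\,F_\ell(\xi)/\xi$. The function
$P_\ell(c)$ is smooth in this region and equals one at $\xi=x$. Differentiating with respect to $x$
therefore gives a Volterra equation of the second kind for $\cF_\ell$, which has only one solution. By
Eq.\ (\ref{closure}), that solution is given by Eqs.\ (\ref{eetotal}) and (\ref{eeLA}).

For $\ell=0$, Eq.\ (\ref{volterra}) is the old relation between the spectra of neutral pions and their
decay photons \cite{CHK}. Decaying hadrons to massless particles was proposed as a way of handling mass
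effects in event shapes in Ref.\ \cite{SW}. Up to normalization, the moments of Ref.\ \cite{CCSZ} are the
energy moments of Eq.\ (\ref{feed}) for a massless decay product.

\section{Results}
\label{results}

We first compare with the AKK calculation for $e^+e^-$ reactions. For the same FFs and the same mass,
Eqs.\ (\ref{akk}) and (\ref{eetotal}) give
\be
\frac{d\sigma}{d\sigma_{\rm AKK}}=1-\rho=\frac{2|{\mathbf p}|}{E+|{\mathbf p}|},
\label{ratio}
\ee
whatever the value of $\sqrt s$ and the order in $\alpha_s$. Values of $\rho$ are listed in Table
\ref{rhotable}. A momentum of 1 GeV corresponds to $x_p=0.14$ at $\sqrt s=14$ GeV, which is well inside
the range fitted in Ref.\ \cite{AKK}.

\begin{table}[h]
\caption{The reduction $\rho$ of the $e^+e^-$ cross section relative to Eq.\ (\ref{akk}), as a percentage.
The same numbers give $\rho_T$ when $|{\mathbf p}|$ is read as $p_T$. \label{rhotable}}
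\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$|{\mathbf p}|$ (GeV) & $\pi^\pm$ & $K^\pm$ & $p/\bar p$ & $\Lambda/\overline{\Lambda}$ \\
\hline\hline
1 & 0.48 & 5.4 & 15.7 & 19.9 \\ \hline
2 & 0.12 & 1.5 & 5.0 & 6.8 \\ \hline
4 & 0.03 & 0.38 & 1.3 & 1.9 \\ \hline
\end{tabular}
\end{center}
\end{table}

Two arguments for the factor in Eq.\ (\ref{ratio}) are independent of subsection \ref{univ}. Firstly, if
Eq.\ (\ref{akk}) is used for the parent in Eq.\ (\ref{volterra}), the spectrum of each massless decay
product exceeds the massless result by
\be
\int_x^1\frac{d\xi}{\xi}\,\frac{M^2}{s\xi^2-M^2}\,F(\xi)>0,
\ee
whereas Eq.\ (\ref{akk}) applied to the decay product gives no correction. Secondly, the model of
Appendix \ref{model}, in which the fragmenting parton has arbitrary transverse momentum and virtuality
below a cutoff, gives exactly Eq.\ (\ref{eetotal}).

Next we consider the fitted masses. Suppose that data obey Eq.\ (\ref{eetotal}), and are described by
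Eq.\ (\ref{akk}) with the same $F$ and a mass $m_{\rm fit}$. Let $\gamma=-d\ln F/d\ln x$. At fixed $x_p$,
the first order corrections are $-(\gamma+2)m^2/(sx_p^2)$ and $-(\gamma+1)m_{\rm fit}^2/(sx_p^2)$
respectively. At fixed $x_E$, they are $\gamma m^2/(sx_E^2)$ and $(\gamma+1)m_{\rm fit}^2/(sx_E^2)$. To
this order,
\be
\frac{m_{\rm fit}^2}{m^2}=\frac{\gamma+2}{\gamma+1}\quad\text{for data in }x_p,\qquad
\frac{m_{\rm fit}^2}{m^2}=\frac{\gamma}{\gamma+1}\quad\text{for data in }x_E.
\ee
For $\gamma=2$, the mass is shifted by $+15\%$ and $-18\%$ respectively. These numbers do not predict the
outcome of a global fit, in which $F$ also varies. They show that the error of Eq.\ (\ref{akk}) can be much
larger than the $1\%$ agreement found for the baryons.

Furthermore, by Eq.\ (\ref{closure}), a sample of isotropic decay products has the same leading twist mass
dependence as a sample of directly produced hadrons. Agreement of a fitted mass with the true one is
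therefore no evidence for direct fragmentation. Likewise, decays of unpolarized $\rho$ mesons leave the mass
in Eq.\ (\ref{eetotal}) equal to the pion mass at all pion energies above half the $\rho$ mass, about
0.39 GeV. In this region they can shift a fitted mass only through higher twist terms in the production of
the $\rho$ itself. We offer no explanation of the low kaon masses found in Ref.\ \cite{AKK}.

For $pp(\bar p)$ reactions, the AKK correction depends on the partonic c.m.\ frame. It sits inside the
integrals over the parton distributions, so the mass had to be fixed before fitting. Equations
(\ref{series}), (\ref{ppfirst}) and (\ref{ppexact}) need only the final massless cross section. They can
be applied to a calculation of any order, with $m$ free. For $p_T\geq2$ GeV and masses up to that of the
$\Lambda$, we have $\rho_T<0.0677$, and the two bounds in Eq.\ (\ref{ppbound}) differ by at most $0.23\%$.
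To this accuracy, the whole correction to the rapidity integrated spectrum is the replacement
$p_T\to(p_T+m_T)/2$, which is half the shift of $m_T$ scaling. At fixed rapidity, the second term of
Eq.\ (\ref{ppfirst}) is needed as well.

Finally, we state the limits of these results. They determine the part of the cross section that is built
from single massless parton production. Multiparton correlations give further corrections of order
$\Lambda_{\rm QCD}^2/(x^2s)$ \cite{BB91,BBM}, and we have not shown these to be smaller. Indeed, at lowest
order in $\alpha_s$, where $F_L=0$, Eq.\ (\ref{eeLA}) gives a negative $\cF_L$, which radiative corrections
and higher twist must together compensate. The leading twist approximation should not be trusted for
$|{\mathbf p}|\ll m$, and Eq.\ (\ref{ep}), being an order by order statement, does not describe the edge
of phase space. Heavy quark masses, initial hadron masses and anisotropic decays of polarized parents
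have not been treated.

\section{Conclusions}
\label{conc}

We have shown that universality and Lorentz covariance leave no freedom in the hadron mass correction to
the factorization formula for single hadron inclusive production. The corrected cross section solves the
wave equation in the hadron's momentum, and is given to all orders by Eq.\ (\ref{series}), or in closed form
by Eq.\ (\ref{closed}). The formulae needed in a global fit are Eqs.\ (\ref{eetotal})--(\ref{eemellin}) for
$e^+e^-$ reactions, Eqs.\ (\ref{ppfirst}) and (\ref{ppexact}) for $pp(\bar p)$ reactions and
Eq.\ (\ref{ep}) for $ep$ reactions. They contain no new parameters and leave the evolution of the FFs
unchanged.

Unlike the light cone rescaling, the correction is preserved by isotropic decays, so that one mass
describes a sample containing both direct hadrons and decay products. A future fit can therefore fix each
mass at its true value, and use any remaining power dependence to study genuine higher twist. How much the
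quality of such a fit improves remains to be determined from the data.

\appendix
\section{An exactly solvable model}
\label{model}

Let a scalar source of momentum $q$ create two massless scalar partons. One is on shell. The other has
momentum $k$ and fragments to $h$ with a Lorentz invariant, integrable correlator $\Delta(k,p)$. We assume
only that $\Delta$ vanishes unless $k-p$ lies in the forward light cone and $k^2<k_{\max}^2$. Up to a
constant factor,
\be
\sigma(p)=\int d^4k\,\delta_+\left((q-k)^2\right)\Delta(k,p).
\ee
In the rest frame of $h$, $\Delta$ depends only on $u=k^0-|{\mathbf k}|$ and $v=k^0+|{\mathbf k}|$, and
\be
q^0-|{\mathbf q}|=\frac{m}{\xi},\qquad q^0+|{\mathbf q}|=\frac{s\xi}{m},\qquad
|{\mathbf q}|=\frac{s\,x_p}{2m}.
\ee
The integral of the delta function over the direction of ${\mathbf k}$ is
$\pi/(|{\mathbf q}||{\mathbf k}|)$ if
$\big||{\mathbf q}|-|{\mathbf k}|\big|<q^0-k^0<|{\mathbf q}|+|{\mathbf k}|$, and zero otherwise. This
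condition is $u<m/\xi<v<s\xi/m$. On the support of $\Delta$ we have $u\geq m$ and $uv<k_{\max}^2$, so the
upper bound on $v$ is automatic when $s\xi>k_{\max}^2$. Using
$|{\mathbf k}|\,d|{\mathbf k}|\,dk^0=(v-u)\,du\,dv/4$, we then find
\be
\frac{d\sigma}{dx_E}=2\pi m|{\mathbf q}|\,\sigma(p)
=\frac{\pi^2m}{2}\int_{u<m/\xi<v}du\,dv\,(v-u)\,\Delta(u,v).
\ee
The right hand side depends on $s$ and $x_E$ only through $\xi$. It therefore equals its own limit for
$s\to\infty$ at fixed $\xi$, which is the scaling function $F(\xi)$. This is Eq.\ (\ref{eetotal}), with no
remainder.

\end{document}
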